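\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cd}{\mathcal{C}^\perp}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\tr}{\mathsf{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Repairing Reed-Solomon Codes With Polynomially Many Erasures:\\ A Sharp Bandwidth Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Known schemes repair $e$ erasures of a full-length Reed-Solomon code of length $n$ and constant rate by downloading on the order of $n\log e$ bits. We prove a lower bound on the bandwidth that grows with $e$, and we show that it is attained. In characteristic two, if $bn$ bits suffice to repair $n^\theta$ erasures, with $b$ an integer, then the rate is at most $(2^b-2^{\theta b})/(2^b-1)+o(1)$. This holds for every evaluation set and every erasure pattern. Above rate $1/2$ it holds for all protocols, including nonlinear, interactive and distributed ones. At lower rates it holds for linear schemes. Whenever $2^{\theta b}$ is an integer, a full-length code meets the bound: one trace from each surviving node repairs almost every set of $n^{\theta-o(1)}$ erasures. For instance, at rate $2/3$ the optimal bandwidth for almost every set of $n^{1/2-o(1)}$ erasures is $(2+o(1))n$ bits.
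\end{abstract}

\section{Introduction}

\subsection{Background}

A storage system based on a Reed-Solomon (RS) code of length $n$ and dimension $k$ places one codeword symbol on each of $n$ nodes. When nodes fail, their symbols must be rebuilt from the survivors. The amount of data transmitted for this purpose is the \emph{repair bandwidth}~\cite{Dimakis}. For a code of constant rate over a field of size about $n$, downloading $k$ whole symbols costs on the order of $n\log n$ bits.

Guruswami and Wootters~\cite{GW} showed that, over extension fields, $O(n)$ bits are enough for one erasure. They also proved that linear schemes need about $n\log_2\frac{n}{n-k}$ bits, a bound later refined in~\cite{DDKLM}. Dau, Duursma, Kiah and Milenkovic~\cite{DDKM} repaired two erasures, and many patterns of three, at the single-erasure cost per erased symbol. They asked for a lower bound for an arbitrary number of erasures and for schemes that meet it \cite[Problem (P2)]{DDKM}. Mardia, Bartan and Wootters~\cite{MBW} repaired $e$ erasures with $n\log_2 e+O(n)$ bits, and asked for either a better scheme or a matching lower bound.

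For $e=n^\theta$ with $0<\theta<1$, this leaves a gap between $n$ and $n\log n$. The cut-set bound is only $o(n)$ in this range, and the bounds of~\cite{GW,DDKLM} neither grow with $e$ nor cover nonlinear schemes.

\subsection{Our Contribution}

We find a tradeoff between the rate, the bandwidth and the number of erasures. Let $q$ be a power of the characteristic. Suppose that $n\log_2 q$ bits are transmitted in total and that $n^\theta$ erasures are repaired. We prove that
\begin{equation}\label{eq:main}
\frac kn\le \frac{q-q^\theta}{q-1}+o(1).
\end{equation}
The field and the evaluation points are arbitrary. Above rate $1/2$, so is the protocol: nodes may compute nonlinear functions, talk to each other and use any number of rounds. At rates up to $1/2$ we prove~\eqref{eq:main} for linear schemes.

We then show that~\eqref{eq:main} is attained whenever $q^\theta$ is an integer. In the matching scheme each survivor sends a single trace, as it would for one erasure, and almost every set of $n^{\theta-o(1)}$ erasures is recovered. The two results determine the optimal bandwidth, including its leading constant, for infinitely many pairs of a rate and an exponent. Table~\ref{tab} lists some of them. At other rates above $1/2$ they determine the exponent $\theta$ up to rounding $q^\theta$ down to an integer.

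\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Rate & Erasures & Earlier lower bound (linear schemes) \cite{DDKLM} & Optimal bandwidth (all schemes)\\ \hline
$6/7$ & $n^{1/3-o(1)}$ & $20n/7$ & $3n$\\ \hline
$4/5$ & $n^{1/2-o(1)}$ & $12n/5$ & $4n$\\ \hline
$2/3$ & $n^{1/2-o(1)}$ & $5n/3$ & $2n$\\ \hline
$8/15$ & $n^{3/4-o(1)}$ & $17n/15$ & $4n$\\ \hline
\end{tabular}
\medskip
\caption{Bandwidth in bits, up to $o(n)$, for almost all erasure patterns of full-length codes over $\GF(q^t)$, with $q=8,16,4,16$. In each row the earlier schemes use on the order of $n\log n$ bits.}
\label{tab}
\end{table}

\subsection{Organization}

Section~\ref{sec:def} defines the model and states the results. Section~\ref{sec:lin} bounds the number of checks available to a linear scheme, and Section~\ref{sec:nonlin} extends the bound to arbitrary schemes. Section~\ref{sec:scheme} presents the matching scheme. Section~\ref{sec:concl} discusses open problems and related work.

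\section{Repairing Reed-Solomon Codes With Many Erasures}\label{sec:def}

\subsection{Definitions and Notations}

Fix a prime $p$ and let $F$ be a finite field of characteristic $p$. We measure bandwidth in \emph{digits}, that is, elements of $\GF(p)$. Subspaces and dimensions are over $\GF(p)$ unless we name another field.

For $A\subseteq F$ with $|A|=n$, the code $\C=\RS(A,k)$ consists of the vectors $(f(\alpha))_{\alpha\in A}$ with $f\in F[x]$ and $\deg f<k$. Put $r=n-k$. The dual code $\Cd$ consists of the vectors $(\lambda_\alpha g(\alpha))_{\alpha\in A}$ with $\deg g<r$, for fixed nonzero multipliers $\lambda_\alpha$. Such a polynomial $g$ is called a \emph{check}. Any $r$ coordinates determine a dual codeword. When $A=F$, the code is \emph{full-length} and we may take $\lambda_\alpha=1$.

Let $E\subseteq A$ be the set of erased positions, and let $e=|E|$. A \emph{box} is a product $\prod_{\alpha\in A\setminus E}S_\alpha$ of nonempty sets $S_\alpha\subseteq F$. Its \emph{volume} is $\prod_\alpha |S_\alpha|/|F|$.

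\begin{definition}\label{def:scheme}
A \emph{scheme} for $E$ with bandwidth at most $w$ is a partition of $F^{A\setminus E}$ into at most $p^w$ boxes, together with an output in $F^E$ for each box. It \emph{succeeds} on $f$ if the box containing $f|_{A\setminus E}$ has output $f|_E$. It \emph{repairs} $E$ if it succeeds on every codeword. It is \emph{linear} if the boxes are the fibres of a map that applies a $\GF(p)$-linear function to each surviving symbol.
\end{definition}

Consider any deterministic protocol in which each message depends on the sender's symbol and on earlier messages. The inputs that produce a given transcript form a box. So if at most $w$ digits are sent in total, the protocol is a scheme with bandwidth at most $w$. This includes centralized repair and distributed repair with any number of collaboration rounds. Upper bounds on the success probability extend to randomized protocols by fixing the random choices.

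\subsection{Main Results}

For $0<\theta<1$, integers $\ell\ge1$ and real $b>0$, define
\[
\psi_\theta(\ell)=\frac{p^\ell-p^{\theta\ell}}{p^\ell-1},\qquad
\Psi_\theta(b)=\max_{\ell\ge1}\ \min\{1,b/\ell\}\,\psi_\theta(\ell).
\]
The function $\psi_\theta(\ell)$ is strictly increasing in $\ell$, and $\psi_\theta(\ell)/\ell$ is decreasing. The maximum is therefore attained at $\lfloor b\rfloor$ or $\lceil b\rceil$, and $\Psi_\theta(b)=\psi_\theta(b)$ for integer $b$. It follows that $\Psi_\theta(b)$ is continuous in $(\theta,b)$ and tends to $0$ as $\theta\to1$.

\begin{theorem}\label{thm:converse}
Fix $p$, $\theta\in(0,1)$, $b>0$ and $R\in(\Psi_\theta(b),1)$. There are $C,\eps>0$ such that the following holds for all large $n$, uniformly in $F$. Let $\RS(A,k)$ have length $n$ and $k\ge Rn$. Consider a scheme for $E$ with bandwidth at most $bn$, and assume that $R>1/2$ or that the scheme is linear.
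\begin{enumerate}
\item[(a)] If $e\le\eps n$, the scheme succeeds on at most a fraction $p^{Cn^\theta}|F|^{-e}$ of the codewords.
\item[(b)] If the scheme repairs $E$, then $e\log_p|F|\le Cn^\theta$.
\end{enumerate}
\end{theorem}

In particular, above rate $1/2$, no scheme with bandwidth $O(n)$ repairs $n^{1-o(1)}$ erasures. Part (b) also applies to one erasure over a large field, since it bounds the total number of erased digits.

\begin{theorem}\label{thm:scheme}
Fix $q=p^b$ and an integer $D$ with $2\le D\le q-1$. Let $B=\GF(q)$, $F=\GF(q^t)$ and $n=q^t$, with $t$ large. Suppose that
\[
n-k\ge\frac{D-1}{q-1}(n-1),\qquad 1\le e\le D^tq^{-6\sqrt t}.
\]
Then, for all but a fraction $2/n$ of the sets $E\subseteq F$ of size $e$, the erased symbols of $\RS(F,k)$ are determined by the $n-e$ traces
\[
\tr_{F/B}\big(f(\alpha)/Z_E(\alpha)\big),\quad \alpha\in F\setminus E,\qquad\text{where } Z_E(x)=\prod_{y\in E}(x-y).
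\]
\end{theorem}

This scheme is linear and has bandwidth $b(n-e)$. With $\theta=\log_qD$, the bound on $e$ reads $e\le n^{\theta-6/\sqrt t}$.

\begin{corollary}\label{cor:exact}
In Theorem~\ref{thm:scheme}, let $R=(q-D)/(q-1)$, $k=\lfloor Rn\rfloor$ and $e=n^{\theta-o(1)}$, where $\theta=\log_qD$. For all but a fraction $2/n$ of the sets of size $e$, the least bandwidth of a linear scheme that repairs $E$ is $(b+o(1))n$. If $R>1/2$, the same is true of the least bandwidth of any scheme.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:scheme} gives the upper bound. Fix $b'<b$. Then $\Psi_\theta(b')<\psi_\theta(b)=R$. By continuity, $\Psi_{\theta'}(b')<R'$ for some $\theta'<\theta$ and $R'<R$, and we can take $R'>1/2$ if $R>1/2$. By Theorem~\ref{thm:converse}(b), bandwidth $b'n$ would force $e=O(n^{\theta'})$, which is false for large $n$.
\end{proof}

\begin{corollary}
Fix $R\in(1/2,1)$ and $q=p^b$, and suppose that $D^*=1+(1-R)(q-1)\ge2$. Let $n=q^t$ and $k=\lfloor Rn\rfloor$. With bandwidth $bn$, no scheme for $\RS(\GF(n),k)$ repairs more than $n^{\log_qD^*+o(1)}$ erasures, while almost every set of $n^{\log_q\lfloor D^*\rfloor-o(1)}$ erasures can be repaired.
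\end{corollary}
\begin{proof}
We have $\psi_\theta(b)<R$ exactly when $q^\theta>D^*$. Apply Theorem~\ref{thm:converse}, and Theorem~\ref{thm:scheme} with $D=\lfloor D^*\rfloor$.
\end{proof}

As $b\to\infty$, both exponents are $1-\big(\log_p\frac1{1-R}+o(1)\big)/b$. For $\theta$ near $1$, the bandwidth is thus the single-erasure bound of~\cite{GW} multiplied by about $\log n/\log(n/e)$.

\section{The Checks Available to a Linear Scheme}\label{sec:lin}

A linear scheme can use a check only if the value of the check at each survivor lies in a small subspace, determined by what that survivor sends~\cite{GW,MBW}. We show that there are few such checks.

\begin{theorem}\label{thm:dim}
Fix $p$, $\theta\in(0,1)$, $b>0$ and $R\in(\Psi_\theta(b),1)$. Let $A\subseteq F$ have size $n$, and let $W_\alpha\subseteq F$, $\alpha\in A$, be subspaces with $\sum_\alpha\dim W_\alpha\le bn$. Then
\[
V=\{g\in F[x]:\ \deg g\le(1-R)n,\ g(\alpha)\in W_\alpha\text{ for all }\alpha\in A\}
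\]
has dimension $O(n^\theta)$, where the constant depends only on $p,\theta,b,R$.
\end{theorem}

\subsection{General Idea}

We measure $V$ at a sequence of levels, where level $s$ records the first $p^s$ derivatives. On a subspace of dimension $a$, any $a$ consecutive Frobenius powers determine all the others. So at a point with $\dim W_\alpha=a$, any $a$ consecutive levels can cancel the poles that arise when we divide by $x-\alpha$ at the other levels. A suitable determinant then has no poles, and comparing degrees limits the growth from one level to the next.

For $g\in F(x)$, define the Hasse derivatives by $g(x+z)=\sum_{\nu\ge0}g^{[\nu]}(x)z^\nu$. The degree of a rational function is the degree of its numerator minus that of its denominator. Hasse derivatives do not increase the degree and create no new poles. At a simple pole of $g$, the function $g^{[\nu]}$ has a pole of order at most $\nu+1$.

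Let $\bg$ be a vector whose entries form a basis of $V$. Operations on $\bg$ act entrywise. Over an algebraic closure of $F(x)$, define
\[
G_s=\operatorname{span}\big\{(\bg^{[\nu]})^{1/p^s}:\ 0\le\nu<p^s\big\}\quad(s\ge0),
\]
and put $G_s=0$ for $s<0$. Let $\rho(i,j)$ be the dimension of $G_i+\dots+G_j$ over this field, with $\rho(i,j)=0$ for $i>j$. For $j\ge0$, we have $\rho(i,j)\le\min\{p^{j+1},\dim V\}$.

Put $\beta=p^\theta$, and
\[
\kappa=\frac{\beta-1}{p-\beta},\qquad \kappa_I=\Big(1-\frac1p\Big)\sum_{i=1}^Ip^{-i}(\beta^i-1).
\]
Then $\kappa_I$ increases to $\kappa$. Fix integers $L$ and $I$ so large that
\begin{equation}\label{eq:R0}
R_0:=(R-b/L)\,\kappa_I/\kappa>\Psi_\theta(b).
\end{equation}
For $0\le j<L$ and $1\le i\le I$, define
\[
u_j(m)=\rho(m-j,m)-\rho(m-j+1,m),\qquad v_i(m)=\rho(m-L+1,m+i)-\rho(m-L+1,m+i-1).
\]
These are the successive increases in dimension when we add the levels in the order
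\begin{equation}\label{eq:order}
m,\ m-1,\ \dots,\ m-L+1,\quad m+1,\ \dots,\ m+I.
\end{equation}
Finally, let $\pi_j$ be the fraction of points with $\dim W_\alpha>j$. The sequence $\pi_j$ is nonincreasing and $\sum_{j\ge0}\pi_j\le b$. Hence $\pi_L\le b/L<R$.

\subsection{A Determinant Inequality}

\begin{lemma}\label{lem:det}
For every $m\ge L-1$,
\[
\sum_{j=0}^{L-1}(\pi_j-R)\,p^ju_j(m)\ \ge\ (R-\pi_L)\sum_{i=1}^Ip^{-i}v_i(m).
\]
\end{lemma}
\begin{proof}
Let $Z_j$ be the product of $x-\alpha$ over the points with $\dim W_\alpha\le j$. It has degree $(1-\pi_j)n$. Assign $Z_j$ to level $m-j$ for $0\le j<L$, and assign $Z_L$ to the levels above $m$. Put $M=m+I$. If level $s$ is assigned $Z$, its \emph{rows} are
\[
\big((\bg/Z)^{[\nu]}\big)^{p^{M-s}},\qquad 0\le\nu<p^s.
\]
They have entries in $F(x)$. By the Leibniz rule, they span the image of $G_s$ under the entrywise automorphism $y\mapsto y^{p^M}$.

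Go through the levels in the order~\eqref{eq:order} and select a maximal independent set of rows greedily. This selects $u_j(m)$ rows at level $m-j$ and $v_i(m)$ rows at level $m+i$. If no row is selected, there is nothing to prove. Otherwise, choose columns so that the selected rows have a nonzero determinant $\Delta\in F(x)$. Since $\deg(g/Z_j)\le(\pi_j-R)n$ for $g\in V$,
\[
\deg\Delta\le np^{M-m}\Big(\sum_{j}(\pi_j-R)p^ju_j(m)-(R-\pi_L)\sum_ip^{-i}v_i(m)\Big).
\]
It suffices to show that $\Delta$ is a polynomial, since then $\deg\Delta\ge0$.

A pole can occur only at a point $\alpha\in A$ with $a:=\dim W_\alpha\le L$. Call the selected rows of levels $m,\dots,m-a+1$ the \emph{head} rows. They are regular at $\alpha$, because $Z_j(\alpha)\ne0$ for $j<a$. They come first in~\eqref{eq:order}, so they span all rows of these levels. For $j<a$, their span over $F(x)$ therefore contains
\[
\boldsymbol\tau_j=\Big(\sum_{\nu<p^{m-j}}\bg^{[\nu]}(x)(\alpha-x)^\nu\Big)^{p^{M-m+j}}.
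\]
Taylor's formula gives
\begin{equation}\label{eq:taylor}
\boldsymbol\tau_j\equiv\bg(\alpha)^{p^{M-m+j}}\pmod{(x-\alpha)^{p^M}}.
\end{equation}

Consider any other selected row, of level $s$ and order $\nu<p^s$. Its polynomial $Z$ has a simple zero at $\alpha$, so $(\bg-\bg(\alpha))/Z$ is regular at $\alpha$. Up to a vector that is regular at $\alpha$, the row thus equals
\[
\varphi\cdot\bg(\alpha)^{p^{M-s}},\qquad \varphi=\big((1/Z)^{[\nu]}\big)^{p^{M-s}}.
\]
The pole of $\varphi$ at $\alpha$ has order at most $(\nu+1)p^{M-s}\le p^M$.

The $a$ maps $y\mapsto y^{p^{M-m+j}}$, $j<a$, are $F$-linearly independent on $W_\alpha$. Indeed, a dependence would give a nonzero polynomial of degree at most $p^{a-1}$ vanishing at the $p^a$ points $y^{p^{M-m}}$, $y\in W_\alpha$. These maps therefore span, over $F$, all additive maps $W_\alpha\to F$. Since the entries of $\bg(\alpha)$ lie in $W_\alpha$, there are $\mu_j\in F$ with
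\[
\bg(\alpha)^{p^{M-s}}=\sum_{j<a}\mu_j\,\bg(\alpha)^{p^{M-m+j}}.
\]
(If $a=0$, both sides are zero.) Subtract $\varphi\sum_j\mu_j\boldsymbol\tau_j$ from the row. This is a combination of head rows, so $\Delta$ does not change. By~\eqref{eq:taylor}, the new row is regular at $\alpha$. After doing this for every row outside the head, all entries are regular at $\alpha$, and so is $\Delta$.
\end{proof}

\subsection{Summing Over the Levels}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Put $h(m)=\rho(m-L+1,m)=\sum_{j<L}u_j(m)$. We have $v_1(m)+\dots+v_i(m)\ge h(m+i)-h(m)$, and hence
\begin{equation}\label{eq:tail}
\sum_{i=1}^Ip^{-i}v_i(m)\ge\Big(1-\frac1p\Big)\sum_{i=1}^Ip^{-i}\big(h(m+i)-h(m)\big).
\end{equation}
Define
\[
U_j=\sum_{s\ge0}\beta^{-s}u_j(s+j)\qquad(0\le j<L).
\]
These series converge because all ranks are at most $\dim V$. The number $u_j(s+j)$ is the dimension that $G_s$ adds to $G_{s+1}+\dots+G_{s+j}$. It is nonincreasing in $j$, so $U_0\ge\dots\ge U_{L-1}\ge0$. Moreover,
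\[
\sum_{m\ge0}\beta^{-m}u_j(m)=\beta^{-j}U_j,\qquad
\sum_{m\ge0}\beta^{-m}\big(h(m+i)-h(m)\big)=(\beta^i-1)\sum_{j<L}\beta^{-j}U_j-O(1).
\]

Combine Lemma~\ref{lem:det} with~\eqref{eq:tail}, multiply by $\beta^{-m}$, and sum over $m\ge0$. The values $m<L-1$ are not covered by the lemma, but they involve only ranks below $p^{L+I}$ and contribute $O(1)$. We obtain
\begin{equation}\label{eq:summed}
\sum_{j<L}U_j\Big[(R-\pi_j)(p/\beta)^j+(R-\pi_L)\kappa_I\beta^{-j}\Big]\le O(1).
\end{equation}

Let $\Gamma_\ell$ be the sum of the brackets over $j<\ell$, for $1\le\ell\le L$. To estimate it, put
\[
X_\ell=\sum_{j<\ell}(p/\beta)^j=\frac{\beta^{1-\ell}(p^\ell-\beta^\ell)}{p-\beta},\qquad
Y_\ell=\kappa\sum_{j<\ell}\beta^{-j}=\frac{\beta^{1-\ell}(\beta^\ell-1)}{p-\beta}.
\]
Then $X_\ell=\psi_\theta(\ell)(X_\ell+Y_\ell)$. Since $\pi_j$ is nonincreasing and $(p/\beta)^j$ is increasing, Chebyshev's sum inequality gives
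\[
\sum_{j<\ell}\pi_j(p/\beta)^j\le\frac{X_\ell}{\ell}\sum_{j<\ell}\pi_j\le\min\{1,b/\ell\}X_\ell\le\Psi_\theta(b)(X_\ell+Y_\ell).
\]
By~\eqref{eq:R0}, it follows that
\[
\Gamma_\ell\ge(R_0-\Psi_\theta(b))(X_\ell+Y_\ell)\ge R_0-\Psi_\theta(b)>0.
\]
With $U_L=0$, the left side of~\eqref{eq:summed} equals $\sum_{\ell=1}^L(U_{\ell-1}-U_\ell)\Gamma_\ell$, which is at least $(R_0-\Psi_\theta(b))U_0$. Hence $U_0=O(1)$. As $U_0=\sum_m\beta^{-m}\rho(m,m)$, we conclude that $\rho(m,m)=O(\beta^m)$ for all $m$.

Take the least $m$ with $p^m>n$. Then $\rho(m,m)$ is the rank over $F(x)$ of the polynomials $g(x+z)\in F(x)[z]$, $g\in V$. The substitution $z\mapsto z-x$ shows that this is the dimension $d$ over $F$ of the $F$-span of $V$. Thus $d=O(n^\theta)$. More than $(1-R)n$ points have $\dim W_\alpha\le L$. Among them we can choose $d$ points at which evaluation is injective on the $F$-span of $V$. Therefore $\dim V\le Ld=O(n^\theta)$.
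\end{proof}

We will use the theorem in a form that leaves a few coordinates unconstrained.

\begin{corollary}\label{cor:robust}
Let $R\in(\Psi_\theta(b),1)$. For every small enough $\eps>0$ there is a $C_0$ with the following property. If $k\ge Rn$, $T\subseteq A$, $|T|\le3\eps n$ and $\sum_{\alpha\notin T}\dim W_\alpha\le(1+\eps)bn$, then
\[
\dim\{c\in\Cd:\ c_\alpha\in W_\alpha\text{ for all }\alpha\notin T\}\le C_0n^\theta .
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:dim} on $A\setminus T$ to the subspaces $\lambda_\alpha^{-1}W_\alpha$, with $R'=1-\frac{1-R}{1-3\eps}$ and $b'=\frac{(1+\eps)b}{1-3\eps}$. By continuity, $R'>\Psi_\theta(b')$ when $\eps$ is small.
\end{proof}

\section{A Lower Bound for Arbitrary Repair Schemes}\label{sec:nonlin}

\subsection{General Idea}

We show that no box of large volume contains many more codewords than expected. The Fourier expansion of a box gives a weighted count of dual codewords. The main task is to reduce this count to Corollary~\ref{cor:robust}, losing only a factor $1+\eps$ in the dimensions of the subspaces.

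Fix the parameters of Theorem~\ref{thm:converse}, and fix $\eps$ as in Corollary~\ref{cor:robust}. If $R>1/2$, take $\eps$ so small that also
\begin{equation}\label{eq:eps}
1-2\eps\ge(2+\eps)(1-R).
\end{equation}

\begin{theorem}\label{thm:box}
Let $k\ge Rn$ and $e\le\eps n$, with $n$ large. Let $\prod_{\alpha\notin E}S_\alpha$ be a box of volume $\sigma\ge p^{-bn}$. Assume that $R>1/2$ or that every $S_\alpha$ is a coset of a subspace. Then, for a uniformly random codeword $f$ and any $y\in F^E$,
\[
\Pr\big[f|_E=y,\ f(\alpha)\in S_\alpha\text{ for all }\alpha\notin E\big]\le3p^{C_0n^\theta}|F|^{-e}\sigma .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:converse}, assuming Theorem~\ref{thm:box}]
The volumes of the boxes of a scheme sum to $1$. For a linear scheme, the boxes are products of cosets and have equal volumes, each at least $p^{-bn}$. For a general scheme, enlarge each box of smaller volume, one element at a time, until its volume lies in $[p^{-bn},2p^{-bn}]$. There are at most $p^{bn}$ boxes, so the total volume is now at most $3$. Apply Theorem~\ref{thm:box} to each box, with $y$ its output, and sum. This proves (a), with $C=C_0+4$.

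Part (b) follows when $e\le\eps n$. If $e>\eps n$, the scheme also repairs any subset of $E$ of size $\lfloor\eps n\rfloor$, with the other nodes of $E$ kept silent. This contradicts (a) for large $n$.
\end{proof}

\subsection{From Boxes to Checks}

In this section $\tr$ is the trace from $F$ to $\GF(p)$, and $\chi(z)=\exp(2\pi\mathrm{i}\,\tr(z)/p)$. Let $\sigma_\alpha=|S_\alpha|/|F|$, let $Y_\alpha$ be uniform on $S_\alpha$, and put
\[
w_\alpha(\xi)=\big|\mathbb E\,\chi(\xi Y_\alpha)\big|\qquad(\xi\in F).
\]
Then $w_\alpha\le1$, and Parseval's identity gives $\sum_\xi w_\alpha(\xi)^2=1/\sigma_\alpha$.

Expand the indicator of each $S_\alpha$, and of each point $y_\alpha$, in the characters $z\mapsto\chi(\xi z)$. The coefficients have absolute values $\sigma_\alpha w_\alpha(\xi)$ and $1/|F|$, respectively. Averaging over $f$ keeps only the frequency vectors in $\Cd$. The probability in Theorem~\ref{thm:box} is thus at most $|F|^{-e}\sigma\,\mathcal Z$, where
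\[
\mathcal Z=\sum_{c\in\Cd}\ \prod_{\alpha\notin E}w_\alpha(c_\alpha).
\]
We must show that $\mathcal Z\le3p^{C_0n^\theta}$. We may assume that $r\ge1$.

If every $S_\alpha$ is a coset, then $w_\alpha$ is the indicator of a subspace of dimension $\log_p(1/\sigma_\alpha)$. Corollary~\ref{cor:robust} with $T=E$ then gives the bound. From now on, the sets are arbitrary and $R>1/2$.

We need two forms of Chang's lemma~\cite{Chang}. The proof is the entropic one of~\cite{IMR}.

\begin{lemma}\label{lem:chang}
For $0<\eta\le1$, the span of $\{\xi:w_\alpha(\xi)\ge\eta\}$ has dimension at most $2\eta^{-2}\ln(1/\sigma_\alpha)$. There is also a $\gamma=\gamma(p,\eps)\in(0,1/2]$ such that the span of $\{\xi:w_\alpha(\xi)\ge1-\gamma\}$ has dimension at most $(1+\eps)\log_p(1/\sigma_\alpha)$.
\end{lemma}
\begin{proof}
Let $\xi_1,\dots,\xi_d$ be linearly independent, and let $H_i$ be the entropy of $\tr(\xi_iY_\alpha)$, in nats. The map $z\mapsto(\tr(\xi_iz))_i$ has fibres of size $|F|p^{-d}$. So $\ln|S_\alpha|\le\sum_iH_i+\ln|F|-d\ln p$, that is,
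\[
\sum_{i=1}^d(\ln p-H_i)\le\ln(1/\sigma_\alpha).
\]
Pinsker's inequality gives $\ln p-H_i\ge w_\alpha(\xi_i)^2/2$, which proves the first claim.

A distribution on $\GF(p)$ has a nontrivial Fourier coefficient of absolute value $1$ only if it is a point mass. By compactness, for small $\gamma$, the condition $w_\alpha(\xi_i)\ge1-\gamma$ forces $\ln p-H_i\ge(\ln p)/(1+\eps)$. This proves the second claim.
\end{proof}

\subsection{Bounding the Weighted Count}

Put $\Lambda=p^{b/\eps}$. At most $\eps n$ survivors have $1/\sigma_\alpha>\Lambda$. Let $H$ be the set of the other survivors, and let $N=|H|$. Then $|A\setminus H|\le2\eps n$, and $N\ge(2+\eps)r$ by~\eqref{eq:eps}. Since all weights are at most $1$,
\[
\mathcal Z\le\sum_{c\in\Cd}w(c),\qquad\text{where } w(c)=\prod_{\alpha\in H}w_\alpha(c_\alpha).
\]
Put $\lambda=\Lambda^4$, and fix $\eta\in(0,1/16]$ with $\lambda^{2+\eps}\eta^\eps\le1$. For $\alpha\in H$, define
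\[
W_\alpha=\operatorname{span}\{\xi:w_\alpha(\xi)\ge1-\gamma\}\ \subseteq\ W_\alpha^+=\operatorname{span}\{\xi:w_\alpha(\xi)\ge\eta\}.
\]
By Lemma~\ref{lem:chang},
\[
\sum_{\alpha\in H}\dim W_\alpha\le(1+\eps)bn,\qquad \dim W_\alpha^+\le b^+:=2\eta^{-2}\ln\Lambda .
\]
An \emph{error} of $c$ is a position $\alpha\in H$ with $c_\alpha\notin W_\alpha^+$. Let $j(c)$ be the number of errors.

\medskip\noindent\textbf{Step 1: words with many errors.}
Let $\omega_\alpha$ equal $w_\alpha$ on $W_\alpha^+$ and $\lambda w_\alpha$ elsewhere. By the choice of $\eta$, we have $\omega_\alpha\le1$ and $\omega_\alpha^{2+\eps}\le w_\alpha^2$. Since $N/r\ge2+\eps$, it follows that $\sum_\xi\omega_\alpha(\xi)^{N/r}\le\Lambda$.

Arrange $H$ in a cycle, and consider its $N$ intervals $J$ of length $r$. Each point lies in $r$ of them, and each interval determines $c$. H\"older's inequality gives
\[
\sum_{c\in\Cd}\lambda^{j(c)}w(c)=\sum_{c\in\Cd}\prod_J\Big(\prod_{\alpha\in J}\omega_\alpha(c_\alpha)^{N/r}\Big)^{1/N}
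\le\prod_J\Big(\sum_{c\in\Cd}\prod_{\alpha\in J}\omega_\alpha(c_\alpha)^{N/r}\Big)^{1/N}\le\Lambda^r .
\]
The words with $j(c)>N/8$ therefore have total weight at most $\lambda^{-N/8}\Lambda^{N/2}=1$.

\medskip\noindent\textbf{Step 2: reduction to one subspace.}
For $T\subseteq H$, let $V_T$ be the space of dual codewords whose errors all lie in $T$. Choose $T$ uniformly among the subsets of $H$ of size $\lfloor N/4\rfloor$. If $j(c)\le N/8$, then
\[
\Pr[c\in V_T]=\prod_{i<j(c)}\frac{\lfloor N/4\rfloor-i}{N-i}\ge8^{-j(c)}.
\]
Let $\tilde w_\alpha$ equal $w_\alpha$ on $W_\alpha^+$ and $8w_\alpha$ elsewhere. By averaging, some $T$ satisfies
\begin{equation}\label{eq:T}
\sum_{j(c)\le N/8}w(c)\le\sum_{c\in V_T}\ \prod_{\alpha\in H}\tilde w_\alpha(c_\alpha).
\end{equation}
Fix this $T$. Since $8\eta\le1/2\le1-\gamma$, the new weights satisfy
\begin{equation}\label{eq:wt}
\tilde w_\alpha\le1,\qquad \tilde w_\alpha(\xi)\le1-\gamma\ \text{ for }\xi\notin W_\alpha,\qquad\sum_\xi\tilde w_\alpha(\xi)^2\le64\Lambda .
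\end{equation}
Choose $\theta_1<1$ with $\Psi_{\theta_1}(b^+)<1/3$. We have $r\le N/2\le\frac23|H\setminus T|$. Theorem~\ref{thm:dim}, applied on $H\setminus T$ with rate $1/3$, shows that $\dim V_T\le K$, where $K=\lceil C_1n^{\theta_1}\rceil$ and $C_1$ is a constant.

\medskip\noindent\textbf{Step 3: passing from $W_\alpha^+$ to $W_\alpha$.}
For $J\subseteq H$, let
\[
V(J)=\{c\in V_T:\ c_\alpha\in W_\alpha\text{ for all }\alpha\in J\}.
\]
Put $s=\lfloor\eps n/K\rfloor$, which grows as a positive power of $n$. We choose disjoint sets $J_1,\dots,J_s$ in turn. Given the earlier sets, let $H_i'=H\setminus(J_1\cup\dots\cup J_{i-1})$. Start from the empty set, and add points of $H_i'$ as long as some point lowers the dimension of $V(\cdot)$. This yields $J_i\subseteq H_i'$ with $|J_i|\le K$ and $V(J_i)=V(H_i')$. Since $|A\setminus H_i'|\le3\eps n$, Corollary~\ref{cor:robust} gives $|V(J_i)|\le p^{C_0n^\theta}$.

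The nonempty fibres of the map $c\mapsto(c_\alpha+W_\alpha)_{\alpha\in J_i}$ on $V_T$ are cosets of $V(J_i)$. Bound $\tilde w_\alpha$ by its maximum on each coset of $W_\alpha$. By~\eqref{eq:wt}, for large $n$,
\[
\sum_{c\in V_T}\prod_{\alpha\in J_i}\tilde w_\alpha(c_\alpha)^s
\le|V(J_i)|\prod_{\alpha\in J_i}\Big(1+\sum_{\xi\notin W_\alpha}\tilde w_\alpha(\xi)^s\Big)
\le p^{C_0n^\theta}\big(1+64\Lambda(1-\gamma)^{s-2}\big)^K\le2p^{C_0n^\theta}.
\]
Drop the factors outside $J_1\cup\dots\cup J_s$ from the right side of~\eqref{eq:T}, and apply H\"older's inequality with $s$ equal exponents. This bounds~\eqref{eq:T} by $2p^{C_0n^\theta}$. Together with Step 1, we get $\mathcal Z\le1+2p^{C_0n^\theta}$, which proves Theorem~\ref{thm:box}.\hfill$\square$

\section{Repairing Many Erasures With One Trace per Node}\label{sec:scheme}

We now prove Theorem~\ref{thm:scheme}. In this section $\tr$ is the trace from $F=\GF(q^t)$ to $B=\GF(q)$.

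\subsection{The Repair Scheme}

For $J\subseteq\{0,\dots,t-1\}$, let $\mathcal P_J$ be the space of polynomials over $F$ in the variables $X_j$, $j\in J$, with degree less than $D$ in each variable. For $y\in F$, write $\ov y=(y,y^q,\dots,y^{q^{t-1}})$. The substitution $X_j=x^{q^j}$ sends distinct monomials of $\mathcal P_J$ to distinct powers of $x$, of degree at most $\frac{D-1}{q-1}(n-1)<n$. In particular, $P\in\mathcal P_J$ is determined by its values $P(\ov y)$, $y\in F$.

A polynomial \emph{vanishes doubly} at $y$ if it and all its first partial derivatives vanish at $\ov y$. We say that $\alpha$ is \emph{isolated} from a set $Y\subseteq F$ if some $Q\in\mathcal P_{\{1,\dots,t-1\}}$ vanishes doubly at every point of $Y$ and has $Q(\ov\alpha)\ne0$. A set $E$ is \emph{good} if each $\alpha\in E$ is isolated from $E\setminus\{\alpha\}$. Subsets of good sets are good.

\medskip\noindent\textbf{Download Phase.} Each survivor $\alpha$ sends $\tr(f(\alpha)/Z_E(\alpha))$ to one replacement node.

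\begin{lemma}\label{lem:good}
If $E$ is good, these traces determine $f|_E$.
\end{lemma}
\begin{proof}
Fix $\alpha^*\in E$ and $\zeta\in F$. Let $Q$ isolate $\alpha^*$ from the rest of $E$, and put $P=\zeta(X_0-\alpha^*)Q/Q(\ov{\alpha^*})$. Then $P$ vanishes doubly on $E\setminus\{\alpha^*\}$. At $\ov{\alpha^*}$, we have $P=0$, $\partial_0P=\zeta$, and $\partial_jP=0$ for $j\ne0$.

Obtain $P_j$ from $P$ by raising the coefficients to the power $q^j$ and replacing each $X_i$ by $X_{i+j}$, with indices modulo $t$. For $y\in F$, we have $P_j(\ov y)=P(\ov y)^{q^j}$ and $\partial_0P_j(\ov y)=(\partial_{-j}P(\ov y))^{q^j}$. Define
\[
c(x)=\sum_{j=0}^{t-1}P_j(x,x^q,\dots,x^{q^{t-1}}).
\]
Then $c(y)=\tr(P(\ov y))\in B$ for all $y\in F$, and $c$ vanishes on $E$. Since $x^{q^i}$ has zero derivative for $i\ge1$, we have $c'(y)=\sum_j\partial_0P_j(\ov y)$. This equals $\zeta$ at $\alpha^*$ and zero on the rest of $E$.

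The polynomial $g=c/Z_E$ has degree less than $n-k$, so it is a check. On $E$ it takes the values $c'(y)/Z_E'(y)$. Taking the trace of $\sum_{\alpha\in F}g(\alpha)f(\alpha)=0$ gives
\[
\tr\Big(\frac{\zeta f(\alpha^*)}{Z_E'(\alpha^*)}\Big)=-\sum_{\alpha\notin E}c(\alpha)\,\tr\Big(\frac{f(\alpha)}{Z_E(\alpha)}\Big).
\]
As $\zeta$ runs over a basis of $F$ over $B$, these equations determine $f(\alpha^*)$.
\end{proof}

\noindent\textbf{Collaboration Phase.} In the distributed model, this node then forwards the other $e-1$ symbols to their replacement nodes. That adds $b(e-1)t=o(n)$ digits. So Corollary~\ref{cor:exact} also gives the optimal total traffic of distributed repair.

\subsection{Correctable Erasure Patterns}

It remains to show that almost all sets are good. A \emph{$\delta$-random} subset contains each element independently with probability $\delta$.

\begin{lemma}\label{lem:base}
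Let $\alpha\in F$ and $S\subseteq F\setminus\{\alpha\}$, with $2|S|\le t-1$. Let $Y$ be a $\delta$-random subset of $F$. Then $\alpha$ fails to be isolated from $S\cup Y$ with probability at most $t\delta n/D^{t-1-2|S|}$.
\end{lemma}
\begin{proof}
Assign to each $y\in S$ two indices $i,i'\in\{1,\dots,t-1\}$, using no index twice. Let $Q_0$ be the product over $y\in S$ of $(X_i-y^{q^i})(X_{i'}-y^{q^{i'}})$. It vanishes doubly on $S$, and $Q_0(\ov\alpha)\ne0$. Let $J$ consist of the remaining $t-1-2|S|$ indices.

The polynomials in $\mathcal P_J$ that vanish doubly on $Y$ form an $F$-subspace $\mathcal U_Y$ of codimension at most $t|Y|$. Let $N_Y$ be the set of $y\in F$ such that all of $\mathcal U_Y$ vanishes at $\ov y$. If $\alpha\notin N_Y$, then $Q_0$ times a suitable member of $\mathcal U_Y$ isolates $\alpha$ from $S\cup Y$.

Choose a set $M\subseteq F$ of $D^{|J|}$ points whose evaluations are independent functionals on $\mathcal P_J$. The map $y\mapsto\ov y$ is additive and $\mathcal P_J$ is invariant under translation, so every translate of $M$ has the same property. Hence $N_Y$ meets each translate in at most $t|Y|$ points. Averaging over the translates gives $|N_Y|/n\le t|Y|/D^{|J|}$.

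Finally, $N_{Y+z}=N_Y+z$, and the distribution of $Y$ is invariant under translation. Therefore $\Pr[\alpha\in N_Y]=\mathbb E|N_Y|/n\le t\delta n/D^{|J|}$.
\end{proof}

This probability is too large for a union bound over $E$. To reduce it, we use a theorem of Frankston, Kahn, Narayanan and Park~\cite[Thm.~1.1]{FKNP}, in the following form. A random set is \emph{$\kappa$-spread} if it contains each set $S$ with probability at most $\kappa^{|S|}$.

\begin{quote}
There is an absolute constant $K_0$ with the following property. Let $\mathcal F$ be an increasing family of subsets of a set $X$ with $2\le|X|\le n$, and suppose that some $\kappa$-spread random set always lies in $\mathcal F$. If $\delta'=K_0\kappa\log n\le1$, then a $\delta'$-random subset of $X$ lies in $\mathcal F$ with probability at least $1/2$.
\end{quote}
(The hypothesis implies that the fractional expectation-threshold of $\mathcal F$ is at most $\kappa$.)

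\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Put $\delta=2e/n$. Fix $\alpha\in F$, and let $Y$ be a $\delta$-random subset of $X=F\setminus\{\alpha\}$. We claim that $\alpha$ fails to be isolated from $Y$ with probability less than $n^{-2}$.

Suppose not, and let $\mu$ be the distribution of $Y$ conditioned on failure. Put $\kappa=q^{\sqrt t}\delta$. Choose $S\subseteq X$ maximal under inclusion subject to $\mu(Y\supseteq S)\ge\kappa^{|S|}$. Such a set exists, since the empty set satisfies this condition. As $\mu(Y\supseteq S)\le n^2\delta^{|S|}$ and $n^2=q^{2t}$, we have $|S|\le2\sqrt t$.

By the maximality of $S$, the set $Y\setminus S$ is $\kappa$-spread under $\mu$ conditioned on $Y\supseteq S$. It always lies in the increasing family
\[
\mathcal F=\{Y'\subseteq X:\ \alpha\text{ is not isolated from }S\cup Y'\}.
\]
Let $\delta'=K_0\kappa\log n$, which is less than $1$ for large $t$. By the theorem just quoted, a $\delta'$-random subset of $X$ lies in $\mathcal F$ with probability at least $1/2$. But Lemma~\ref{lem:base}, together with monotonicity, bounds this probability by
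\[
\frac{t\delta'n}{D^{t-1-2|S|}}\le2K_0\,t\log n\cdot q^{5\sqrt t+1}\,\frac{e}{D^t}\le2K_0\,q\,t\log n\cdot q^{-\sqrt t},
\]
which tends to zero. This contradiction proves the claim.

By a union bound over $\alpha$, a $\delta$-random subset of $F$ is good with probability at least $1-1/n$. It has at least $e$ elements with probability at least $1/2$, and in that case a random $e$-subset of it is a uniform $e$-subset of $F$. So at most a fraction $2/n$ of the $e$-subsets of $F$ are not good. Lemma~\ref{lem:good} completes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}

\subsection{Open Problems}

We proved a bandwidth bound for polynomially many erasures and showed that it is attained. Our results are asymptotic, and they leave the following questions open.
\begin{itemize}
\item[(P1)] Does Theorem~\ref{thm:converse} hold for nonlinear schemes at rates up to $1/2$? Step 1 of Section~\ref{sec:nonlin} needs $N>2r$.
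\item[(P2)] Our lower bound holds for every erasure pattern, but Theorem~\ref{thm:scheme} excludes a fraction $2/n$ of the patterns. Do some of these need more bandwidth?
\item[(P3)] What is the exact bandwidth between the points of Corollary~\ref{cor:exact}, and over fields that have no subfield of size $p^b$?
\end{itemize}

\subsection{Related Works and Performance Comparison}

For full-length codes, the schemes of~\cite{DDKM,ZZ} repair two or three erasures with about one trace per survivor for each erasure. The scheme of~\cite{MBW} uses about $\log_2e$ bits per survivor, and further multi-erasure schemes appear in~\cite{LWJ}. Theorem~\ref{thm:scheme} uses one trace per survivor in total. Unlike the schemes of~\cite{ZZ,MBW}, it excludes some patterns. The authors of~\cite{MBW} asked whether $\omega(n^R)$ erasures can be repaired with nontrivial bandwidth at rate $R$. Taking $q$ large in Theorem~\ref{thm:scheme} shows that almost all such patterns of size up to $n^\theta$ can be, for any fixed $\theta<1$ and suitable fields. Over exponentially large fields, RS codes can meet the cut-set bound for multiple erasures~\cite{TYB}.

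Our checks come from the BCH codewords that Guruswami and Rudra~\cite{GR} used to limit the list recovery of RS codes. Theorem~\ref{thm:dim} shows that their example has the largest possible exponent when the lists are subspaces. Subfield subcodes are used to build repair and leakage functions in~\cite{AA}, and the single-erasure case of our traces is the scheme of~\cite{GW}. The determinant in Lemma~\ref{lem:det} is in the tradition of St\"ohr and Voloch~\cite{SV}, who combined Hasse derivatives with the Frobenius map. Derivatives that the receiver never sees also drive the recent list decoding results over prime fields~\cite{BCPZZ}.

Nonlinear repair has mostly been studied over prime fields~\cite{CT}, often as local leakage from Shamir's secret sharing~\cite{BDIR}. The Fourier expansion over the dual code comes from~\cite{BDIR}. Its reduction to list recovery above rate $1/2$ appears in~\cite{MPSW,SW}. Zhang, Wang and Kong~\cite{ZWK} prove resilience to one-bit leakage at every positive rate over prime fields. Such resilience is false in fixed characteristic, and Theorem~\ref{thm:converse}(a) bounds how much can leak there. Chang's lemma was used to make communication protocols linear in~\cite{HLY}. The inequality in Step 1 is a case of Finner's generalization of H\"older's inequality~\cite{Finner}.

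\end{document}
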